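\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ls}{\ell_S}
\newcommand{\eps}{\varepsilon}
\newenvironment{result}[1]{\begin{quote}{\bf Result #1.}\ \em}{\end{quote}}

\begin{document}

\begin{center}
\Large\bf Slope selection and a stable saturation profile\\
for every Ehrlich--Schwoebel barrier
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We treat the nonlinear step equations of the 1+1 dimensional BCF--theory
with an incorporation mechanism, without expanding in the step edge
barrier. We prove that a symmetric mound of half--width $L$ selects the
slope at which the surface current vanishes, for any initial step positions
and any nucleation history that keeps the top terrace bounded. On time
average the number of terraces with a wrong width is bounded independently
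of $L$, and the mean slope is correct up to $O(1/L)$. The saturation
profile, known in closed form for an infinite barrier, is shown to exist
and to be unique for every barrier. Its terrace widths approach the
selected value exponentially with the height above the valley, with
constants that do not depend on the barrier. Finally, we prove that this
profile is asymptotically stable against small rearrangements of material,
including their effect on the closure times of the bottom terraces.
\end{quote}

\section{Introduction}
Crystal surfaces grown by molecular beam epitaxy often break up into mounds
\cite{mk04,etb06}. The usual cause is the Ehrlich--Schwoebel barrier
\cite{eh66,ss66}, which biases the diffusing adatoms towards ascending steps
\cite{vil91}. In many materials the flanks of the mounds stop steepening at
a definite inclination. Continuum theories identify this inclination with a
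zero of the slope dependent surface current \cite{sp94}. A downhill
contribution to the current is supplied by atoms that land near a step and
are funneled to the lower layer \cite{est90}.

The theory of Burton, Cabrera and Frank (BCF) \cite{bcf51} makes it possible
to study this competition step by step. Elkinani and Villain showed that
without funneling the valleys turn into deep cracks \cite{ev94}. Biehl,
Kinzel and Schinzer introduced an incorporation radius $R$ in a lattice
model with infinite barrier. In their simulations a mound of size $L$
reaches the slope $1/(2R)$ after a time of order $L^2$ \cite{bks98}.
Schinzer, K\"ohler and Reents added the same mechanism to the BCF--theory
\cite{skr00}. They found that the current on a uniform step train vanishes
at the terrace width
\begin{equation}\label{lstar}
 \ell^*=2R+\frac{R^2}{\ls},
\end{equation}
where $\ls$ is the Ehrlich--Schwoebel length. For $\ls=\infty$ they also
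obtained the self--reproducing step profile next to a valley. That a mound
with finite barrier develops a constant slope was inferred from numerical
integration.

This step from a uniform train to a mound is not obvious, since steps are
continually destroyed in the valley and created at the top. Li and Evans
studied step models with both processes and found that the current
oscillates and vanishes only on average \cite{le05,le06}. Politi showed that
their numerical slopes agree with the zero of a properly defined current,
and also obtained (\ref{lstar}) \cite{pol06}. The work closest to ours is
that of Johnson, Ratsch, Gibou and Margetis \cite{jrgm19}. For large but
finite barriers they demonstrated slope selection by simulation and
described the time--periodic profiles by perturbation theory. To our
knowledge, it has not been proved for any finite barrier that the slope is
selected from general initial conditions, or that a periodic profile exists,
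is unique and is stable.

In this article we prove these statements for all barriers. One difficulty
is that a finite barrier makes the equations nonlinear and destroys their
comparison principle. Another is that the closure times of the valley are
part of the solution. In sec.~\ref{BCF} we define the model, and in
sec.~\ref{closure} we write it in a form that contains the closures. Slope
selection on a finite mound follows in sec.~\ref{selection} from an exact
balance equation. In sec.~\ref{saturation} we construct the saturation
profile, and in sec.~\ref{stability} we prove its stability. Two estimates
for a renewal kernel are derived in the appendix.

\section{BCF theory}\label{BCF}
We measure lengths in lattice constants and time in deposited monolayers.
Then $\ls=\exp(E_S/k_BT)$ for a barrier $E_S$, but we allow any $\ls>0$ and
$R>0$. Consider a vicinal terrace of width $\ell$. Particles that arrive
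within a distance $R$ of its descending step are incorporated at once. The
others diffuse until they reach a step. The quasi--stationary diffusion
equation gives the total current towards the descending step as \cite{skr00}
\begin{equation}\label{W}
 W(\ell)=R+\frac{(\ell-R)^2}{2(\ell+\ls)}\qquad(\ell\ge R).
\end{equation}
For narrower terraces we adopt the rule of \cite{bks98} that an arriving
particle moves to the lowest level within the distance $R$. Thus
$W(\ell)=R$ for $\ell\le R$.

We will use the abbreviation
\[
 \kappa=\frac{\ls}{\ell^*+\ls}=\frac{\ls^2}{(R+\ls)^2}\in(0,1).
\]
For $\ell\ge R$ one has
\begin{equation}\label{Wprime}
 2W(\ell)-\ell=\frac{\ls(\ell^*-\ell)}{\ell+\ls},\qquad
 W'(\ell)=\frac12-\frac{\kappa}{2}
 \left(\frac{\ell^*+\ls}{\ell+\ls}\right)^2 .
\end{equation}
In particular $W(\ell^*)=\ell^*/2$. On the whole real axis
$0\le W'<1/2$, and $W'$ has the Lipschitz constant $1/(R+\ls)$.

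As in \cite{skr00} the surface is mirror symmetric about the valley, which
lies at $x=0$. A finite mound has a second mirror point at its top $x=L\ge1$.
The steps are at $0<x_1\le\dots\le x_N\le L$. With $x_0=0$ and $x_{N+1}=L$,
terrace $i$ has the width $\ell_i=x_{i+1}-x_i$. If $w_i$ is the downhill
current at the lower end of terrace $i$, conservation of mass gives
\begin{equation}\label{motion}
 \dot x_i=-(\ell_{i-1}-w_{i-1})-w_i ,
\end{equation}
\begin{equation}\label{currents}
 w_0=0,\qquad w_i=W(\ell_i)+q_i\quad(1\le i<N),\qquad w_N=\ell_N .
\end{equation}
The terms $q_i$ forbid overhangs. They satisfy $q_i\ge0$ and $q_i\ell_i=0$,
so that coinciding steps hand material downwards instead of passing each
other.

A step is removed when it reaches $x=0$. New steps are nucleated at $x=L$
only, {\it i.e.}\ the flanks grow by step flow. The nucleation times may be
deterministic or random. We only require that the half--width $z=\ell_N$ of
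the top terrace is at least $R$ at each nucleation and never exceeds some
fixed length $\Lambda<L$. Initially at most one step lies less than $R$ from
the top, as is assumed in (\ref{currents}).

These rules define the motion for all times. Between two events,
(\ref{motion}) is a Lipschitz vector field constrained to the closed convex
set $\{x_i\le x_{i+1}\}$, and such a system has a unique absolutely
continuous solution \cite[ch.~III]{bre73}. For $q=0$ all velocities are
non--positive, and a group of coinciding steps moves with the mean of these
velocities. Hence no step moves uphill, and the condition near the top is
preserved. Since $\sum_i|\dot x_i|=L$, successive nucleations are at least a
time $R/L$ apart, so events cannot accumulate. Equations containing time
derivatives are meant to hold for almost all $t$.

We will also consider a semi--infinite flank without a top. The same
existence theorem applies if the deviations of the steps from an equidistant
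train are square summable.

\section{Closure of bottom terraces}\label{closure}
On a vicinal terrace $w_i\ge R$. Hence $\dot x_1\le-x_1-R$, and the bound
$\ln(1+x_1/R)$ on the closure time, which is exact for $\ls=\infty$
\cite{skr00}, holds for every barrier.

On the semi--infinite flank it is convenient not to relabel the steps after
a closure. We give each step the number $n\in\mathbb Z$ of its layer and set
$x_n=0$, $w_n=0$ once that layer is complete. Then (\ref{motion}) holds for
all $n$. The material still missing in the layers up to $n$,
$S_n=\sum_{i\le n}x_i$, obeys
\begin{equation}\label{S}
 \dot S_n=-x_n-w_n,\qquad
 w_n\ \begin{cases}=W(\ell_n)+q_n\ge R&\text{if }S_n>0,\\
 =0&\text{if }S_n=0 .\end{cases}
\end{equation}
This is a discrete obstacle problem, in which the closure times no longer
appear explicitly. It will allow us to compare two surfaces whose valleys
close at different moments.

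\section{Slope selection}\label{selection}
We begin with a finite mound. Let $J_i=2w_i-\ell_i$ be the downhill minus
the uphill current on terrace $i$. Note that $J_0=-\ell_0$ and $J_N=z$. For
arbitrary numbers $g_0,\dots,g_{N+1}$, eq.~(\ref{motion}) yields
\begin{equation}\label{parts}
 -\sum_{i=1}^N\dot x_i\,g_i=\sum_{i=0}^N
 \left[\ell_i\,\frac{g_i+g_{i+1}}2-J_i\,\frac{g_{i+1}-g_i}2\right].
\end{equation}
We compare the height $h(x,t)$, which equals $h_i=h_0+i$ on terrace $i$,
with an ideal flank:
\[
 \phi(x,t)=h(x,t)-t-\frac{x}{\ell^*}-h_*,\qquad
 \Omega^2=\frac1L\int_0^L\phi^2\,\dd x .
\]
The constant $h_*$ is fixed by $\int\phi\,\dd x=0$, a condition that is
conserved. Neither a closure nor a nucleation changes $\Omega$.

Moving step $i$ downhill by $\dd x$ increases $\frac12\int\phi^2$ by
$g_i\,\dd x$, with $g_i=h_i-\frac12-t-x_i/\ell^*-h_*$. For this choice,
$(g_i+g_{i+1})/2$ is the mean of $\phi$ on terrace $i$, and
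$g_{i+1}-g_i=1-\ell_i/\ell^*$. The first terms in (\ref{parts}) therefore
add up to $\int\phi=0$, and we obtain the exact balance
\begin{equation}\label{balance}
 \ell^*L\,\frac{\dd\Omega^2}{\dd t}
 =-Q+\ell_0(\ell^*-\ell_0)+z(z-\ell^*),
\end{equation}
where
\[
 Q=\sum_{i=1}^{N-1}Q_i,\qquad Q_i=(\ell^*-\ell_i)J_i .
\]
Balance equations for the squared height are a standard tool for continuum
growth equations \cite{rk97,ky03}. Here the discreteness of the steps
produces no error terms. The valley and the top enter only through the last
two terms, which are bounded from above.

Every vicinal terrace contributes to $Q$ with the same sign. With
$\xi_i=|\ell_i-\ell^*|$ we have
\begin{equation}\label{Qi}
 Q_i\ge\frac{\xi_i^2}{1/\kappa+\xi_i/\ls},\qquad
 \bigl|\ell_iJ_i-\kappa\ell^*(\ell^*-\ell_i)\bigr|\le Q_i .
\end{equation}
For $\ell_i\ge R$ both follow from (\ref{Wprime}), which gives
$Q_i=\ls\xi_i^2/(\ell_i+\ls)$ and
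$\ell_iJ_i-\kappa\ell^*(\ell^*-\ell_i)=-\kappa Q_i$. For $\ell_i<R$ we use
\[
 \frac{J_i}{\ell^*-\ell_i}\ge\frac{2R-\ell_i}{\ell^*-\ell_i}
 \ge\frac{R}{\ell^*-R}=\sqrt\kappa\ge\kappa .
\]
This gives $Q_i\ge\kappa\xi_i^2$ and
$\ell_iJ_i+Q_i=\ell^*J_i\ge\kappa\ell^*(\ell^*-\ell_i)$. Finally
$\ell_iJ_i\le Q_i$, because $\ell_i\le\ell^*-\ell_i$. Thus (\ref{Qi}) also
covers step bunches.

Let $G=Q+\ell_0^2/2$ and $C_0=\ell^{*2}/2+\Lambda^2$. Then (\ref{balance})
implies
\begin{equation}\label{G}
 \ell^*L\,\frac{\dd\Omega^2}{\dd t}\le C_0-G,\qquad
 \langle G\rangle_t\le C_0+\frac{\ell^*L\,\Omega(0)^2}{t},
\end{equation}
where $\langle\cdot\rangle_t$ is the time average over $[0,t]$. By
(\ref{Qi}), the number $N_\xi$ of vicinal terraces with $\xi_i\ge\xi$ is at
most $Q\,(1/\kappa+\xi/\ls)/\xi^2$. Its long time average is therefore
bounded independently of $L$.

Next we estimate the relaxation time. In the rest of this section $c$, $C$
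and $C_1$ denote positive constants that depend only on $R$, $\ls$ and
$\Lambda$. Put $A=\sum_{i=1}^{N-1}\xi_i$. The Cauchy--Schwarz inequality,
(\ref{Qi}) and $(N-1)\ell^*\le L+A$ give
\[
 A^2\le Q\left(\frac{N-1}{\kappa}+\frac A{\ls}\right)\le C\,Q\,(L+A),
\]
so that $A\le C(\sqrt{LQ}+Q)$. From one step to the next, $\phi$ changes by
$1-\ell_i/\ell^*$. Hence it differs nowhere by more than
$1+(A+\ell_0+\Lambda)/\ell^*$ from its value at the upper edge of step 1.
Since $\phi$ has mean zero, $\Omega$ obeys the same bound, and
\[
 \Omega\le C\,(1+\sqrt{LG}+G).
\]
If $\Omega\ge C_1\sqrt L$ with $C_1$ large enough, it follows that
$G\ge c\min(\Omega^2/L,\Omega)\ge2C_0$. In this range (\ref{G}) gives
\begin{equation}\label{decay}
 \dot\Omega\le-c\,\min\left(\frac{\Omega}{L^2},\frac1L\right).
\end{equation}

It remains to determine the mean slope. The choice $g_i=x_i$ in
(\ref{parts}) gives
\[
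 2\,\frac{\dd}{\dd t}\int_0^Lx\phi\,\dd x
 =\ell_0^2-z^2-\sum_{i=1}^{N-1}\ell_iJ_i .
\]
The integral is bounded in time by (\ref{decay}), so the long time average
of the right hand side vanishes. We insert the second inequality of
(\ref{Qi}) and use
$\sum_{i=1}^{N-1}(\ell^*-\ell_i)=(N-1)\ell^*-L+\ell_0+z$. Together with
(\ref{G}) this yields
\[
 \limsup_{t\to\infty}\bigl|\langle(N-1)\ell^*-L+\ell_0+z\rangle_t\bigr|
 \le\frac{2C_0+\Lambda^2}{\kappa\ell^*}.
\]
The averages of $\ell_0$ and $z$ are bounded as well. Collecting these
estimates and integrating (\ref{decay}), we arrive at the following.

\begin{result}{1}
For every barrier, every initial configuration and every nucleation history
allowed in sec.~\ref{BCF}, and for all $\xi>0$,
\begin{align}
 \limsup_{t\to\infty}\,\langle N_\xi\rangle_t
 &\le\left(\frac{\ell^{*2}}2+\Lambda^2\right)
 \frac{1/\kappa+\xi/\ls}{\xi^2},\label{R1a}\\
 \limsup_{t\to\infty}\left|\frac{\langle N\rangle_t}{L}-\frac1{\ell^*}\right|
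 &\le\frac CL .\label{R1b}
\end{align}
Moreover, at all times $t\ge t_0=CL\,\Omega(0)$,
\begin{equation}\label{R1c}
 \Omega(t)\le\max\left\{C\sqrt L,\ L\,\e^{-c(t-t_0)/L^2}\right\}.
\end{equation}
\end{result}

A flat initial surface has $\Omega(0)\approx L/(\sqrt{12}\,\ell^*)$. By
(\ref{R1c}), any fixed relative accuracy of the mound shape is then reached
within a time of order $L^2$. This agrees with the time scale observed in
\cite{bks98}.

\section{Saturation profile with finite step edge barrier}\label{saturation}
We now turn to the structure of the semi--infinite flank near the valley.
Following \cite{skr00}, we ask for a profile that reproduces itself after
one monolayer, $x_{n+1}(t+1)=x_n(t)$. With a suitable origin of time this
means $x_n(t)=X(n-t)$, where $X(s)=0$ for $s\le0$ and $X(s)>0$ for $s>0$. We
look for profiles whose terrace widths $\ell(s)=X(s+1)-X(s)$ are positive
and bounded for $s>0$. Put $w(s)=W(\ell(s))$ for $s>0$ and $w(s)=0$
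otherwise. Then (\ref{motion}) becomes
\[
 X'(s)=X(s)-X(s-1)+w(s)-w(s-1),
\]
which is equivalent to
\begin{equation}\label{renewal}
 X(s)=\int_{s-1}^s\bigl[X(s')+w(s')\bigr]\,\dd s' .
\end{equation}
If $\ell(s)$ has a limit, (\ref{renewal}) forces it to satisfy
$W(\ell)=\ell/2$. This expresses the averaged current balance of
\cite{le05,pol06}. The existence of a solution is a separate matter, since
$w(s)$ depends on the advanced value $X(s+1)$.

For given $w$, (\ref{renewal}) is a renewal equation \cite[ch.~XI]{fel71}.
Let $u$ be the indicator function of $[0,1]$ and let
$\rho=u+u*u+\dots$ be its renewal density, where $*$ denotes convolution.
The unique solution is $X=\rho*w$. For $w=R$ this is the infinite barrier
profile of \cite{skr00}, {\it e.g.}\ $X(1)=(\e-1)R$. In general the terrace
widths satisfy the closed equation
\begin{equation}\label{closed}
 \ell(s)=\int_0^\infty k(s-s')\,W(\ell(s'))\,\dd s',\qquad
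 k(\tau)=\rho(\tau+1)-\rho(\tau).
\end{equation}
Conversely, a positive solution of (\ref{closed}) defines a profile through
$X=\rho*w$.

We write $\ell=\ell^*(1+\eps)$. Since $W(\ell^*)=\ell^*/2$ and
$\int_{-1}^sk=\rho(s+1)$ for $s>0$, eq.~(\ref{closed}) reads
\begin{equation}\label{fixed}
 \eps=\eps_0+k*g(\eps)\quad(s>0),\qquad
 \eps_0(s)=\tfrac12\rho(s+1)-1 .
\end{equation}
Here $g(\eps)=[W(\ell^*+\ell^*\eps)-W(\ell^*)]/\ell^*$ for $s>0$, and $g=0$
for $s\le0$. The barrier enters only through $g$, which vanishes at $\eps=0$
and has the Lipschitz constant $1/2$.

Because $\int k=2$, the plain $L^2$ norm gives no contraction that is
uniform in the barrier. We therefore use the weighted norm
\[
 \|f\|_+^2=\int\e^{2s}f(s)^2\,\dd s .
\]
In the appendix we show that
\begin{equation}\label{kernel}
 \|k*f\|_+\le1.52\,\|f\|_+,\qquad\|k\|_+<1.64,\qquad\|\eps_0\|_+<0.075 .
\end{equation}
The right hand side of (\ref{fixed}) is thus a contraction with constant
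$0.76$ for every $R$ and $\ls$. It has a fixed point with
$\|\eps\|_+\le0.075/0.24$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{rest}
 |\eps(s)-\eps_0(s)|\le\tfrac12\|k\|_+\|\eps\|_+\,\e^{-s}
 \le0.26\,\e^{-s}.
\end{equation}
Adding the bounds (\ref{e0a}) and (\ref{e0b}) for $\eps_0$, we find
$|\eps(s)|\le0.41\,\e^{-s}$ for all $s>0$. More precisely,
\begin{equation}\label{windows}
 \begin{array}{ll}
 -0.41\le\eps(s)\le0.2&\text{for }0<s\le1,\\[2pt]
 |\eps(s)|\le0.134&\text{for }1<s\le2,\\[2pt]
 |\eps(s)|\le0.31\,\e^{-s}&\text{for }s>2 .
 \end{array}
\end{equation}
For the upper bound $0.2$, use $\eps_0\le-0.14+0.36s$ if $s\le0.45$ and
$\eps_0\le0.026$ otherwise. In particular $\ell(s)\ge0.59\,\ell^*>R$, so the
rules for narrow terraces are never invoked on this profile.

To prove uniqueness, let $f$ be the difference of two bounded solutions of
(\ref{closed}). By (\ref{Wprime}), $f=k*(\alpha f)$ on $s>0$ with
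$0\le\alpha(s)\le\alpha_0<1/2$. The Laplace transform of $k$ is
\begin{equation}\label{khat}
 \hat k(\lambda)=\frac{\e^\lambda-2+\e^{-\lambda}}{\lambda-1+\e^{-\lambda}},
\end{equation}
and on the imaginary axis
\[
 |\hat k(i\omega)|=\frac{2(1-\cos\omega)}
 {\sqrt{(1-\cos\omega)^2+(\omega-\sin\omega)^2}}\le2 .
\]
Consider the $L^2$ norm with weight $\e^{-2\gamma s}$, $\gamma>0$, in which
$f$ has finite norm. There the convolution with $k$ has norm at most
$2+\int|k(\tau)|\,|\e^{-\gamma\tau}-1|\,\dd\tau$. For small $\gamma$ this is
less than $1/\alpha_0$, and hence $f=0$.

\begin{result}{2}
For every barrier there is, up to the origin of time, exactly one
self--reproducing profile with positive and bounded terrace widths. All its
vicinal terraces are wider than $R$, and
\begin{equation}\label{R2}
 |\ell(s)-\ell^*|\le0.41\,\ell^*\,\e^{-s}\qquad(s>0).
\end{equation}
Iteration of (\ref{closed}), started from $\ell=\ell^*$, converges to it
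geometrically with ratio at most $0.76$.
\end{result}

Since $s$ counts layers, the influence of the valley is confined to the
lowest few terraces, however weak the barrier is.

\section{Stability of the saturation profile}\label{stability}
We mark the saturation profile by a bar and compare it with another solution
of (\ref{S}). Let
\[
 \sigma_n=S_n-\bar S_n,\qquad
 \delta_n=x_n-\bar x_n=\sigma_n-\sigma_{n-1},\qquad
 \Delta_n=\ell_n-\bar\ell_n=\delta_{n+1}-\delta_n .
\]
Thus $\sigma_n$ is the amount of material that has been lifted across level
$n$. We assume that $\|\sigma\|^2=\sum_n\sigma_n^2$ is finite, which holds
for any rearrangement among finitely many steps at fixed coverage. We will
use $|\Delta_n|\le4\|\sigma\|$ and $\|\Delta\|\le2\|\delta\|$. Suppose that
\begin{equation}\label{small}
 \|\sigma\|<\min\left\{\frac R8,\ \frac{\kappa(R+\ls)}{400}\right\}.
\end{equation}
From (\ref{S}) and $\sum_n\sigma_n\delta_n=\frac12\|\delta\|^2$ we obtain
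\begin{equation}\label{energy}
 \frac12\frac{\dd}{\dd t}\|\sigma\|^2
 =-\frac12\|\delta\|^2-\sum_n\sigma_n(w_n-\bar w_n).
\end{equation}

We first show that a mismatch of the closure times has a favourable sign.
Let $m$ be the lowest step of the saturation profile, $0<m-t\le1$. For $n<m$
we have $\bar w_n=0$ and $\sigma_n=S_n\ge0$, hence
$\sigma_nw_n\ge R\sigma_n$. For $n\ge m$ we have
$\ell_n\ge0.59\,\ell^*-R/2>0$, hence $q_n=0$. Then either $w_n=W(\ell_n)$,
or else $w_n=0$ and $\sigma_n=-\bar S_n<0$. In both cases
$\sigma_nw_n\ge\sigma_nW(\ell_n)$. With $\Sigma=\sum_{n<m}\sigma_n$,
eq.~(\ref{energy}) becomes
\begin{equation}\label{energy2}
 \frac12\frac{\dd}{\dd t}\|\sigma\|^2\le-\frac12\|\delta\|^2-R\,\Sigma
 -\sum_{n\ge m}\sigma_n\bigl[W(\ell_n)-W(\bar\ell_n)\bigr].
\end{equation}

By (\ref{Wprime}) the bracket equals
$\frac12(1-\kappa-\kappa b_n)\Delta_n$, up to an error of at most
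$\Delta_n^2/(2(R+\ls))$. Here
\[
 b_n=(1+\eta_n)^{-2}-1,\qquad
 \eta_n=\frac{\ell^*}{\ell^*+\ls}\,\eps(n-t),
\]
and $\eta_n$ obeys the same bounds (\ref{windows}) as $\eps(n-t)$. Summation
by parts gives $\sum_n\sigma_n\Delta_n=-\|\delta\|^2$. The terms with $n<m$
contribute at most $4\|\sigma\|\Sigma$ to this sum. Therefore
\begin{equation}\label{energy3}
 \frac12\frac{\dd}{\dd t}\|\sigma\|^2\le
 -\left(\frac\kappa2-\frac{2\|\sigma\|}{R+\ls}\right)\|\delta\|^2
 -(R-2\|\sigma\|)\,\Sigma+\frac\kappa2\sum_{n\ge m}b_n\sigma_n\Delta_n .
\end{equation}
The damping is proportional to $\kappa$ and becomes small for weak barriers.
The last term, which is due to the non--uniform terraces near the valley,
carries the same factor. Hence one estimate will suffice for all barriers.

Let $j=n-m+1$ and write $\sigma_n=\sigma_{m-1}+(\delta_m+\dots+\delta_n)$.
The expression $(\delta_m+\dots+\delta_n)(\delta_{n+1}-\delta_n)$ is a
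product of two linear forms in $\delta$. Their coefficient vectors have
lengths $\sqrt j$ and $\sqrt2$ and scalar product $-1$. The product
therefore lies between
\[
 -\tfrac12\bigl(\sqrt{2j}+1\bigr)\|\delta\|^2\qquad\text{and}\qquad
 \tfrac12\bigl(\sqrt{2j}-1\bigr)\|\delta\|^2 .
\]
Since $j-1<n-t\le j$, the bounds (\ref{windows}) give the entries of
table~\ref{tab}. In its last row we have used $\beta_j<0.042$ and
$\sqrt{2j}\le\sqrt6+(j-3)/\sqrt6$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
 $j$ & range of $b_n$ & upper bound\\ \hline
 $1$ & $[-0.306,\ 1.873]$ & $0.39$\\
 $2$ & $[-0.223,\ 0.334]$ & $0.34$\\
 $\ge3$ & $[-2\beta_j,\ 2.2\beta_j]$ & $\beta_j\,[3.46+0.46(j-3)]$
\end{tabular}
\caption{\label{tab}Upper bounds for
$b_n(\delta_m+\dots+\delta_n)\Delta_n/\|\delta\|^2$, with
$\beta_j=0.31\,\e^{1-j}$.}
\end{table}

The entries with $j\ge3$ add up to
\[
 0.31\,\e^{-2}\left(\frac{3.46\,\e}{\e-1}+\frac{0.46\,\e}{(\e-1)^2}\right)
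 <0.25 .
\]
The table also shows that $\sum|b_n|<3$. As $0\le\sigma_{m-1}\le\Sigma$, we
conclude that
\[
 \sum_{n\ge m}b_n\sigma_n\Delta_n\le0.98\,\|\delta\|^2+12\,\|\sigma\|\,\Sigma .
\]
We insert this into (\ref{energy3}). The coefficient of $\Sigma$ is then at
most $8\|\sigma\|-R<0$, and (\ref{small}) leads to
\begin{equation}\label{lyap}
 \frac{\dd}{\dd t}\|\sigma\|^2\le-\frac{\kappa}{100}\,\|\delta\|^2 .
\end{equation}
Consequently (\ref{small}) persists if it holds initially, and
$\|\delta\|^2$ is integrable in time.

To see that $\|\delta\|\to0$, it is now enough to bound the derivative of
$\|\delta\|^2$ from above. Equation (\ref{motion}) gives
\begin{equation}\label{ddelta}
 \frac12\frac{\dd}{\dd t}\|\delta\|^2
 =-\frac12\|\Delta\|^2+\sum_n(w_n-\bar w_n)\Delta_n .
\end{equation}
For $n>m$ the step is present on both surfaces, and the summand is at most
$\Delta_n^2/2$. The summand $n=m$ is bounded. For $n<m$ the summand is at
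most $\ell_nW(\ell_n)$, because $q_n\ell_n=0$, and these $\ell_n$ add up to
the bounded quantity $x_m$. The right hand side of (\ref{ddelta}) is thus
bounded from above, uniformly in time.

\begin{result}{3}
For every barrier the saturation profile is asymptotically stable under the
full nonlinear step dynamics. If (\ref{small}) holds at $t=0$, then
$\|\sigma(t)\|$ does not increase, and
\[
 \int_0^\infty\|\delta\|^2\,\dd t\le\frac{100}{\kappa}\|\sigma(0)\|^2,
 \qquad
 \lim_{t\to\infty}\sum_n\bigl[x_n(t)-X(n-t)\bigr]^2=0 .
\]
\end{result}

For $\ls=\infty$ the restriction (\ref{small}) can be dropped. In this case
$W=R$ and $q=0$, so the last sum in (\ref{energy2}) vanishes. The sum in
(\ref{ddelta}) telescopes and is at most $4R\|\sigma\|$. The profile found
in \cite{skr00} therefore attracts every configuration with finite
$\|\sigma\|$.

\section{Conclusion}
We have shown that the zero (\ref{lstar}) of the current is indeed selected
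by the step dynamics of a mound, at any barrier and from any initial
condition. Closure and nucleation disturb only a bounded number of terraces
on average, and they shift the mean slope by $O(1/L)$. Within this model,
that justifies the proposal of \cite{skr00} to deduce the barrier from the
slope of large mounds. Next to the valley there is a unique saturation
profile. It reaches the selected slope exponentially fast and is
asymptotically stable.

The results concern symmetric mounds in 1+1 dimensions without shot noise,
and they do not address coarsening. For finite barriers the stability
statement is local. We have not proved that large perturbations converge to
the periodic profile itself. For them, Result~1 gives the selection of the
slope and of the overall shape.

\appendix
\section{Renewal kernel}
Here we prove (\ref{kernel}) and the pointwise bounds for $\eps_0$. The
equation $\rho=u+u*\rho$ can be solved interval by interval. For $0<t<1$,
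\[
 \rho(t)=\e^t,\qquad\rho(1+t)=\e^t(\e-1-t),
\]
\[
 \rho(2+t)=\e^t\left[\e^2-2\e-(\e-1)t+\tfrac12t^2\right].
\]
This determines $\eps_0$ on $(0,2)$ and $k$ on $(-1,1)$. For $\tau<-1$ the
kernel vanishes. Elementary integration of these exponential polynomials
gives
\begin{align*}
 \int_0^1\e^{2s}\eps_0^2\,\dd s&=0.004230\ldots,&
 \int_1^2\e^{2s}\eps_0^2\,\dd s&=0.000514\ldots,\\
 \int_1^2(\e^{2s}-\e^2)\,\eps_0^2\,\dd s&=0.000148\ldots,&
 \int_{-1}^1\e^{2\tau}k^2\,\dd\tau&=2.430\ldots
\end{align*}

For $s>1$ we have $\rho(s)=\int_0^1\rho(s-\tau)\,\dd\tau$. It follows that
$\int_0^1(1-\tau)\rho(s-\tau)\,\dd\tau$ is constant for $s\ge1$, and its
value at $s=1$ is one. A combination of the two relations gives
$\eps_0(s)=\frac12\int_0^1(3\tau-1)\,\eps_0(s-\tau)\,\dd\tau$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
 \eps_0(s)^2\le\frac14\int_{s-1}^s\eps_0(s')^2\,\dd s'\qquad(s>1).
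\end{equation}
Let $I=\int_2^Y\e^{2s}\eps_0^2\,\dd s$ for some $Y>2$. We multiply
(\ref{cs}) by $\e^{2s}$ and exchange the order of integration to find
\[
 I\le\frac{\e^2}8\int_1^2(\e^{2s}-\e^2)\,\eps_0^2\,\dd s+\frac{\e^2-1}{8}\,I .
\]
Hence $I<0.0007$ for all $Y$, and
\[
 \int_1^\infty\e^{2s}\eps_0^2\,\dd s<0.036^2,\qquad\|\eps_0\|_+<0.075 .
\]
For $\tau>1$ we have $k(\tau)=2[\eps_0(\tau)-\eps_0(\tau-1)]$. Therefore
\[
 \|k\|_+^2<2.44+4\,(0.036+0.075\,\e)^2<1.64^2 .
\]

Inserting the two bounds for $\eps_0$ into (\ref{cs}) gives
\begin{equation}\label{e0a}
 |\eps_0(s)|\le0.102\,\e^{-s}\quad(s>1),\qquad
 |\eps_0(s)|\le0.05\,\e^{-s}\quad(s>2).
\end{equation}
On $[0,1]$ the function $\eps_0=\frac12\e^s(\e-1-s)-1$ is concave, with its
maximum at $s=\e-2$. It lies above its chord and below its tangent at $s=0$,
so that
\begin{equation}\label{e0b}
 -0.15\,\e^{-s}\le-0.141+0.117s\le\eps_0(s)\le\min\{0.026,\ -0.14+0.36s\}.
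\end{equation}

Finally we bound the convolution. Formula (\ref{khat}) follows from
$\hat k=(\e^\lambda-1)\hat u/(1-\hat u)$ with
$\hat u=(1-\e^{-\lambda})/\lambda$. Since $\|k\|_+$ is finite, it holds for
$\mathrm{Re}\,\lambda>-1$, and as an $L^2$ limit on
$\mathrm{Re}\,\lambda=-1$. By Plancherel's theorem it suffices to show that
$|\hat k(-1+i\omega)|\le1.52$. With $v=1-\cos\omega$,
\[
 |\hat k(-1+i\omega)|=\frac{2(\cosh1-1+v)}{\sqrt M},\qquad
 M=(\e\cos\omega-2)^2+(\omega-\e\sin\omega)^2 .
\]
We thus need $(0.5431+v)^2\le0.76^2M$.

For $|\omega|\le\pi$ we use $\omega^2\ge2v$ and
\[
 \omega\sin\omega=2v\,\frac\omega2\cot\frac\omega2
 \le2v\left(1-\frac{\omega^2}{12}\right)\le2v-\frac{v^2}3 .
\]
These give
\[
 M=(\e-2)^2+4\e v+\omega^2-2\e\,\omega\sin\omega
 \ge(\e-2)^2+2v+\tfrac23\,\e\,v^2 .
\]
The three coefficients on the right exceed $0.515$, $1.99$ and $1.81$. Those
of $(0.5431+v)^2/0.76^2$ are below $0.511$, $1.89$ and $1.74$.

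For $|\omega|\ge\pi$ we have $|\omega-\e\sin\omega|\ge\pi$. If
$\cos\omega\ge0$, then $(0.5431+v)^2<2.4<0.76^2\pi^2$. If $\cos\omega<0$,
then $(0.5431+v)^2<6.5<0.76^2(\pi^2+4)$. This completes the proof of
(\ref{kernel}).

\begin{thebibliography}{99}
\bibitem{mk04} T. Michely and J. Krug, {\em Islands, Mounds and Atoms}
(Springer, Berlin, 2004).
\bibitem{etb06} J. W. Evans, P. A. Thiel and M. C. Bartelt, Surf. Sci. Rep.
{\bf 61}, 1 (2006).
\bibitem{eh66} G. Ehrlich and F. G. Hudda, J. Chem. Phys. {\bf 44}, 1039
(1966).
\bibitem{ss66} R. L. Schwoebel and E. J. Shipsey, J. Appl. Phys. {\bf 37},
3682 (1966).
\bibitem{vil91} J. Villain, J. Phys. I (France) {\bf 1}, 19 (1991).
\bibitem{sp94} M. Siegert and M. Plischke, Phys. Rev. Lett. {\bf 73}, 1517
(1994).
\bibitem{est90} J. W. Evans, D. E. Sanders, P. A. Thiel and A. E. DePristo,
Phys. Rev. B {\bf 41}, 5410 (1990).
\bibitem{bcf51} W. K. Burton, N. Cabrera and F. C. Frank, Phil. Trans. R.
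Soc. Lond. A {\bf 243}, 299 (1951).
\bibitem{ev94} I. Elkinani and J. Villain, J. Phys. I (France) {\bf 4}, 949
(1994).
\bibitem{bks98} M. Biehl, W. Kinzel and S. Schinzer, Europhys. Lett.
{\bf 41}, 443 (1998); cond-mat/9708228.
\bibitem{skr00} S. Schinzer, S. K\"ohler and G. Reents, Eur. Phys. J. B
{\bf 15}, 161 (2000); cond-mat/9905134.
\bibitem{le05} M. Li and J. W. Evans, Phys. Rev. Lett. {\bf 95}, 256101
(2005); erratum {\bf 96}, 079902 (2006).
\bibitem{le06} M. Li and J. W. Evans, Phys. Rev. B {\bf 73}, 125434 (2006).
\bibitem{pol06} P. Politi, C. R. Physique {\bf 7}, 272 (2006);
cond-mat/0601655.
\bibitem{jrgm19} I. Johnson, C. Ratsch, F. Gibou and D. Margetis, Phys. Rev.
E {\bf 100}, 052802 (2019).
\bibitem{bre73} H. Br\'ezis, {\em Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert} (North-Holland,
Amsterdam, 1973).
\bibitem{rk97} M. Rost and J. Krug, Phys. Rev. E {\bf 55}, 3952 (1997).
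\bibitem{ky03} R. V. Kohn and X. Yan, Comm. Pure Appl. Math. {\bf 56}, 1549
(2003).
\bibitem{fel71} W. Feller, {\em An Introduction to Probability Theory and
Its Applications}, vol.~II, 2nd ed. (Wiley, New York, 1971).
\end{thebibliography}

\end{document}
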